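\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\supp}{supp}

\title{An Elementary Proof of the N/D-Conjecture for Hyperplane Arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be an essential indecomposable central hyperplane arrangement of degree $d$ in $\CC^n$. Xie and Yu showed that $-\frac nd$ is a root of the Bernstein--Sato polynomial $b_f$ when the multiplicities are nonresonant. Davis--Yang and Wu later removed this hypothesis. We give a short self-contained proof, valid for all multiplicities, by linear algebra on logarithmic forms. It uses no resolution of singularities, no Hodge theory, and no comparison or vanishing theorem.
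\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

Write $R=\CC[x_1,\dots,x_n]$, and let $D=R\langle\partial_1,\dots,\partial_n\rangle$ be its ring of differential operators. For a non-constant $f\in R$, the rule $\partial_i f^s=s\frac{\partial_if}{f}f^s$ makes $R_f[s]f^s$ a $D[s]$-module.

\begin{defn}
The Bernstein--Sato polynomial $b_f(s)$ is the monic generator of the ideal of all $b(s)\in\CC[s]$ with
\[
b(s)f^s\in D[s]f^{s+1}.
\]
\end{defn}

This ideal is nonzero by a theorem of Bernstein \cite{Ber}. The topological monodromy conjecture of Denef and Loeser \cite{DL} predicts that $b_f$ vanishes at every pole of the topological zeta function of $f$.

We consider central hyperplane arrangements, that is, products $f=\prod_{j=1}^rL_j^{a_j}$, where $a_j\in\ZZ_{>0}$ and $A=\{L_1,\dots,L_r\}$ is a set of pairwise non-proportional nonzero linear forms. A nonempty subset of a vector space $W$ is \emph{indecomposable} in $W$ if there is no decomposition $W=W_1\oplus W_2$ into nonzero subspaces whose union contains it. We call $f$ indecomposable if $A$ is indecomposable in $(\CC^n)^*$. In that case $A$ spans $(\CC^n)^*$, so $f$ is essential. Budur, Musta\c{t}\u{a} and Teitler showed that for arrangements the monodromy conjecture follows from their $\frac nd$-conjecture.

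\begin{conj}[\cite{BMT}]\label{conj: nd}
If $f$ is an indecomposable central hyperplane arrangement of degree $d$ in $\CC^n$, then $b_f(-\frac nd)=0$.
\end{conj}

The first cases to be settled included reduced arrangements with $n\le3$ \cite{BSY}, tame arrangements \cite{Wal}, and arrangements with generic multiplicities \cite{SZ}. Xie and Yu then replaced genericity by an explicit condition.

\begin{thm}[{\cite[Theorem 1.5]{XY}}]\label{thm: XY}
Conjecture \ref{conj: nd} holds for $f$ provided that
\begin{equation}\label{eqn: R}
\dim W-\frac nd\sum_{L_j\in W}a_j\notin\ZZ_{>0}\tag{R}
\end{equation}
for every subspace $0\ne W\subsetneq(\CC^n)^*$ in which $A\cap W$ is indecomposable.
\end{thm}

Their proof combines Walther's criterion on the Milnor fiber, a log resolution, Deligne's comparison theorem and a vanishing theorem of Esnault and Viehweg. Two proofs of the whole conjecture appeared in 2026. Davis and Yang \cite{DY} use multivariate $V$-filtrations and mixed Hodge modules. Wu \cite{Wu} uses relative $D$-modules, nearby cycles, a log resolution and logarithmic Akizuki--Nakano vanishing; see also \cite{TX}.

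The purpose of this paper is to prove Theorem \ref{thm: XY} without any of these tools. Condition \eqref{eqn: R} plays no role in the argument, so we also recover the theorem of Davis--Yang and Wu.

\begin{thm}\label{thm: main}
Let $f=\prod_{j=1}^rL_j^{a_j}$ be an indecomposable central hyperplane arrangement of degree $d$ in $\CC^n$, with arbitrary multiplicities $a_j\in\ZZ_{>0}$. Then $ds+n$ divides $b_f(s)$.
\end{thm}

The proof has two steps. Take $n$ of the $L_j$ as coordinates, and let $e=\frac{\dd x_1}{x_1}\wedge\dots\wedge\frac{\dd x_n}{x_n}$. We first show that $b_f(s)e$ lies in an explicit finitely generated $\CC[s]$-module $K$ of logarithmic forms. We then construct a $\CC[s]$-linear functional that sends $e$ to a nonzero constant and maps $K$ into $(ds+n)\CC[s]$.

\begin{rmk}
Everything we use is proved below, but several ingredients come from earlier work. Saito \cite{Sai} and Budur--Saito--Yuzvinsky \cite{BSY} studied $b_f$ by shifting exponents so that the volume form becomes logarithmic. The space $S$ of simple fractions and the reduction by partial fractions are taken from Brion--Vergne \cite{BV}, and Lemma \ref{lem: free} is a twisted analogue of their freeness theorem. Lemma \ref{lem: independence} is close to Varchenko's description of the functions on the critical set of a master function \cite{Var}. The construction in \S\ref{sec: modules} is modeled on quiver $D$-modules \cite{KV} and on the dynamical equations of \cite{FMTV}. Formula \eqref{eqn: contravariant} is the contravariant map of Schechtman--Varchenko \cite{SV}, and Lemma \ref{lem: functional} expresses its generic invertibility. Our choice of functional was suggested by the intersection numbers of logarithmic forms \cite{Mat}.
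\end{rmk}

Section \ref{sec: preliminaries} fixes notation and proves a linear independence statement for simple fractions. Section \ref{sec: modules} carries out the first step (Proposition \ref{prop: criterion}). Section \ref{sec: proof} constructs the functional and proves Theorem \ref{thm: main}.

\section{Preliminaries}\label{sec: preliminaries}

Put $V=\CC^n$ and $[n]=\{1,\dots,n\}$. Until \S\ref{sec: proof} we assume only that $A$ spans $V^*$. After renumbering and a linear change of coordinates, $L_i=x_i$ for $i\in[n]$.

A \emph{flat} is a subspace of $V^*$ spanned by a subset of $A$. For flats $Y\subset W$ we write $Y\lessdot W$ if $\dim W=\dim Y+1$. For a set of indices $J$ put
\[
L_J=\prod_{j\in J}L_j,\qquad e_j=\frac{\dd L_j}{L_j},\qquad e_J=\bigwedge_{j\in J}e_j,
\]
the last product taken in increasing order. Call $J$ a \emph{basis} of a flat $W$ if $(L_j)_{j\in J}$ is one. Let $S_W$ be the $\CC$-span of the functions $1/L_J$, and $\Omega_W$ the $\CC$-span of the forms $e_J$, where $J$ runs over the bases of $W$. Thus $S_0=\Omega_0=\CC$. Here and below, the subscript $W$ is omitted when $W=V^*$.

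For each flat $H\lessdot V^*$ fix a vector $v_H\in V$ with $H=\{\xi\in V^*\mid\xi(v_H)=0\}$. The functions in $S_H$ are invariant under translation along $v_H$. The constant forms $\bigwedge_{j\in J}\dd L_j$ attached to the bases of one flat are proportional, so
\begin{equation}\label{eqn: forms and functions}
\Omega=S\,\dd x,\qquad\Omega_H=S_H\,\iota_{v_H}\dd x,
\end{equation}
where $\dd x=\dd x_1\wedge\dots\wedge\dd x_n$ and $\iota$ denotes contraction. Finally, let
\[
\gamma(x)=\sum_{j=1}^r\frac{a_j}{L_j(x)}\,L_j\in V^*
\]
be the logarithmic gradient of $f$. Its coordinates are $\partial_if/f$.

\begin{lem}\label{lem: independence}
Let $p(\xi,x)\in\CC[\xi]\otimes S$ be a polynomial in $\xi\in V^*$ with coefficients in $S$. If $p(\gamma(x),x)=0$ identically, then $p=0$.
\end{lem}

\begin{proof}
For $H\lessdot V^*$ and $\phi\in S$ set $(\pi_H\phi)(x)=\lim_{t\to\infty}t\,\phi(x+tv_H)$. If a basis $J$ of $V^*$ has exactly one element $j$ with $L_j\notin H$, then $\pi_H(1/L_J)=1/(L_j(v_H)L_{J\setminus j})$. Otherwise $\pi_H(1/L_J)=0$. Hence $\pi_H$ maps $S$ to $S_H$, and
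\begin{equation}\label{eqn: expansion}
\phi(x)\,x=\sum_{H\lessdot V^*}(\pi_H\phi)(x)\,v_H.
\end{equation}
Indeed, for $\phi=1/L_J$ this is the expansion of $x$ in the basis dual to $(L_j)_{j\in J}$, divided by $L_J(x)$.

We argue by induction on $n$, the case $n=0$ being trivial. Suppose that $p\neq0$ satisfies $p(\gamma(x),x)=0$ and has least possible degree in $\xi$. The forms in $A\cap H$, with their multiplicities, define an arrangement on $V/\CC v_H$. Its logarithmic gradient is $\gamma_H(x)=\lim_{t\to\infty}\gamma(x+tv_H)\in H$. Letting $t\to\infty$ in the identity $t\,p(\gamma(x+tv_H),x+tv_H)=0$ gives $(\pi_Hp)(\gamma_H(x),x)=0$. By induction, $\pi_Hp$ vanishes for all $\xi\in H$. Therefore
\[
\pi_Hp=\xi(v_H)\,q_H,\qquad q_H\in\CC[\xi]\otimes S_H,\qquad\deg q_H<\deg p.
\]

The function $\kappa_H(x)=\gamma(x)(v_H)$ is a linear combination of the $1/L_j$ with $L_j\notin H$, so $\kappa_HS_H\subset S$. Hence the coordinates of the vector $q=\sum_H\kappa_Hq_Hv_H$ lie in $\CC[\xi]\otimes S$ and have smaller degree than $p$. By \eqref{eqn: expansion},
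\[
q(\gamma(x),x)=\sum_H(\pi_Hp)(\gamma(x),x)\,v_H=p(\gamma(x),x)\,x=0,
\]
so $q=0$ by minimality. Using \eqref{eqn: expansion} again, together with $\gamma(x)(x)=d$, we get
\[
0=\xi(q)=\sum_H\kappa_H\,\pi_Hp=\gamma(x)\Big(\sum_H(\pi_Hp)\,v_H\Big)=d\cdot p.
\]
This is a contradiction.
\end{proof}

From now on let $u=x_1\cdots x_nf^s$ and $\CC[\partial]=\CC[\partial_1,\dots,\partial_n]$.

\begin{lem}\label{lem: free}
The map $\CC[\partial]\otimes_\CC S[s]\to R_f[s]f^s$, $Q\otimes\phi\mapsto Q(\phi u)$, is injective.
\end{lem}

\begin{proof}
Suppose that $\sum_{k,\beta}s^k\partial^\beta(\phi_{k,\beta}u)=0$, with $\phi_{k,\beta}\in S$ not all zero. Let $m$ be the largest value of $k+|\beta|$ with $\phi_{k,\beta}\ne0$. Divide by $u$ and take the coefficient of $s^m$. This gives $\sum_{|\beta|\le m}\gamma^\beta\phi_{m-|\beta|,\beta}=0$, contrary to Lemma \ref{lem: independence}.
\end{proof}

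\section{The modules of logarithmic forms}\label{sec: modules}

In this section we turn the functional equation of $b_f$ into a relation among logarithmic forms. We have $u=\prod_jL_j^{w_j}$, where $w_j=a_js+1$ for $j\le n$ and $w_j=a_js$ for $j>n$. For a flat $W$ put
\[
\omega_W=\sum_{L_j\in W}w_je_j,\qquad\sigma_W=\sum_{L_j\in W}w_j\in\CC[s].
\]
Then $\omega=\dd u/u$ and $\sigma=ds+n$. Moreover $\sigma_W\ne0$ whenever $W\ne0$.

If $L_j\in W$, then $e_j\wedge\Omega_W=0$. It follows that $\omega_W\wedge\Omega_W=0$, and that $\omega_W\wedge\Omega_Y\subset\Omega_W[s]$ for $Y\lessdot W$. The Euler field $E=\sum_ix_i\partial_i$ satisfies $\iota_Ee_j=1$. So for all $J$ and all forms $\eta$,
\begin{equation}\label{eqn: Euler}
\iota_Ee_J=\sum_{j\in J}\pm e_{J\setminus j},\qquad
\iota_E(\omega_W\wedge\eta)=\sigma_W\eta-\omega_W\wedge\iota_E\eta.
\end{equation}

For $I\subset[n]$, let $X_I$ be the flat spanned by the $x_i$ with $i\in I$.

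\begin{defn}
For a flat $W$ of dimension $m$, let $\Lambda_W\subset\Omega_W[s]$ be the $\CC[s]$-span of the forms
\begin{equation}\label{eqn: generators}
e_I\wedge\omega_{W_{k+1}}\wedge\dots\wedge\omega_{W_m},
\end{equation}
where $I\subset[n]$, $0\le k=|I|\le m$, and $X_I=W_k\lessdot W_{k+1}\lessdot\dots\lessdot W_m=W$. Put
\[
K=\sum_{H\lessdot V^*}\omega\wedge\Lambda_H.
\]
Thus $K\subset\Lambda$ is spanned by the forms \eqref{eqn: generators} with $W=V^*$ and $I\ne[n]$.
\end{defn}

\begin{lem}\label{lem: contraction}
Let $W$ be a flat of dimension $m$.
\begin{enumerate}
\item We have $\iota_E\Lambda_W\subset\sum_{Y\lessdot W}\Lambda_Y$.
\item The forms $\omega_{W_1}\wedge\dots\wedge\omega_{W_m}$ with $0\lessdot W_1\lessdot\dots\lessdot W_m=W$ span $\Omega_W\otimes\CC(s)$ over $\CC(s)$.
\end{enumerate}
\end{lem}

\begin{proof}
We prove both statements by induction on $m$. They are clear for $m=0$.

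(1) For a generator $e_I$, use the first identity in \eqref{eqn: Euler}. Any other generator is $\omega_W\wedge\eta$ with $\eta\in\Lambda_{Y'}$ for some $Y'\lessdot W$. By the second identity, it suffices to treat $\omega_W\wedge\iota_E\eta$. By induction, $\iota_E\eta$ is a sum of forms $\zeta\in\Lambda_Z$ with $Z\lessdot Y'$. The $e_j$ with $L_j\in Z$ annihilate $\zeta$, and each $L_j\in W\setminus Z$ lies in exactly one flat $Y$ with $Z\lessdot Y\lessdot W$. Hence
\[
\omega_W\wedge\zeta=\sum_{Z\lessdot Y\lessdot W}\omega_Y\wedge\zeta\in\sum_{Y\lessdot W}\Lambda_Y.
\]

(2) For a basis $J$ of $W$ we have $\omega_W\wedge e_J=0$, so \eqref{eqn: Euler} gives $\sigma_We_J=\sum_{j\in J}\pm e_{J\setminus j}\wedge\omega_W$. Divide by $\sigma_W$ and apply the induction hypothesis to each $e_{J\setminus j}$.
\end{proof}

\begin{prop}\label{prop: criterion}
We have $b_f(s)\,e_{[n]}\in K$.
\end{prop}

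\begin{proof}
Identify $\phi\in S[s]$ with $\phi\,\dd x\in\Omega[s]$. Then $K\subset\Lambda\subset S[s]$ and $e_{[n]}u=f^s$. Let $M_0\subset R_f[s]f^s$ be the $\CC[\partial]$-module generated by $Ku$, and set
\[
M=\{\mu\in R_f[s]f^s\mid Q\mu\in M_0\text{ for some nonzero }Q\in\CC[\partial]\}.
\]
Since $\CC[\partial]$ is a commutative domain, $M$ is a $\CC[s,\partial]$-module, and $Q\mu\in M$ with $Q\ne0$ implies $\mu\in M$.

We first show that
\begin{equation}\label{eqn: multiplication}
x_i\phi u\in M\qquad\text{for all }\phi\in\Lambda\text{ and }i\in[n].
\end{equation}
By Lemma \ref{lem: contraction}(1), $\iota_E(\phi\,\dd x)=\sum_{H\lessdot V^*}\eta_H$ with $\eta_H\in\Lambda_H$. By \eqref{eqn: forms and functions}, $\eta_H=\phi_H\,\iota_{v_H}\dd x$ with $\phi_H\in S_H[s]$. Thus $\phi\,x=\sum_H\phi_Hv_H$, and $x_i\phi$ is a $\CC$-linear combination of the $\phi_H$. The directional derivative $\partial_{v_H}$ kills $\phi_H$, so
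\[
\partial_{v_H}(\phi_Hu)=\omega(v_H)\phi_H\,u,\qquad\text{while}\qquad\omega(v_H)\phi_H\,\dd x=\omega\wedge\eta_H\in K.
\]
Hence $\phi_Hu\in M$, which proves \eqref{eqn: multiplication}.

Next we show that $M$ is a $D[s]$-module. For $Q\in\CC[\partial]$, the commutator $Q_i=Qx_i-x_iQ$ lies in $\CC[\partial]$. If $\phi\in K$, then $x_iQ(\phi u)=Q(x_i\phi u)-Q_i(\phi u)\in M$ by \eqref{eqn: multiplication}. So $x_iM_0\subset M$. Now let $\mu\in M$, and choose $Q\ne0$ with $Q\mu\in M_0$. Then $Q(x_i\mu)=x_iQ\mu+Q_i\mu\in M$, and therefore $x_i\mu\in M$.

Taking $\phi=e_{[n]}$ in \eqref{eqn: multiplication} gives $x_if^s\in M$ for all $i$. So $M$ contains $D[s]f^{s+1}$, and in particular $b_f(s)f^s$. That is, $Q(b_f(s)e_{[n]}u)\in M_0$ for some nonzero $Q\in\CC[\partial]$. By Lemma \ref{lem: free}, the tensor $Q\otimes b_f(s)e_{[n]}$ lies in $\CC[\partial]\otimes_\CC K$. Hence $b_f(s)e_{[n]}\in K$.
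\end{proof}

\section{Proof of Theorem \ref{thm: main}}\label{sec: proof}

Two more lemmas are needed. The first, a depth-first search, is the only place where indecomposability enters. Let $\supp L_j\subset[n]$ be the set of indices of the variables occurring in $L_j$. In a rooted tree, let $T_i$ be the set consisting of the vertex $i$ and all its descendants.

\begin{lem}\label{lem: tree}
If $A$ is indecomposable, there are a rooted tree with vertex set $[n]$ and indices $t(j)\in\supp L_j$, for $1\le j\le r$, such that:
\begin{enumerate}
\item $\supp L_j\subset T_{t(j)}$ for every $j$;
\item if $i$ is a child of $p$, then some $j$ satisfies $t(j)=p$ and $i\in\supp L_j$.
\end{enumerate}
\end{lem}

\begin{proof}
For $I\subset[n]$, let $G_I$ be the graph on $I$ in which two indices are joined when both lie in the support of some $L_j\in X_I$. Since $A$ is indecomposable, $G_{[n]}$ is connected. We show by induction on $|I|$ that if $G_I$ is connected and $p\in I$, then some tree on $I$ with root $p$ satisfies (1) and (2) for the forms $L_j\in X_I$.

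Let $I_1,\dots,I_m$ be the components of $G_{I\setminus p}$, with $m=0$ if $I=\{p\}$. Each $L_j\in X_{I\setminus p}$ has its support in a single $I_\nu$, so each $G_{I_\nu}$ is connected. As $G_I$ is connected, for each $\nu$ the support of some $L_j\in X_I$ contains an index $p_\nu\in I_\nu$ without being contained in $I_\nu$. This support must contain $p$. Take the trees on the $I_\nu$ with roots $p_\nu$ given by induction, and make the $p_\nu$ the children of $p$. Setting $t(j)=p$ for all $L_j\in X_I$ with $p\in\supp L_j$ completes the construction.
\end{proof}

The second lemma produces functionals from iterated residues. A \emph{flag} is a chain of flats $c=(0=W_0\lessdot W_1\lessdot\dots\lessdot W_n=V^*)$. Put $\omega_c=\omega_{W_1}\wedge\dots\wedge\omega_{W_n}$. For each flag fix linear coordinates $y_k\in W_k\setminus W_{k-1}$, and substitute $y_k=z_kz_{k+1}\cdots z_n$. Then
\begin{equation}\label{eqn: monomial}
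L_j=(\text{a unit of }\CC[[z]])\cdot\prod_{k\,:\,L_j\in W_k}z_k.
\end{equation}
So every $\psi\in R_f\,\dd x$ equals $\frac{\dd z_1}{z_1}\wedge\dots\wedge\frac{\dd z_n}{z_n}$ times a series in $\CC[[z]][(z_1\cdots z_n)^{-1}]$. Let $\Res_c\psi$ be the constant term of this series. If $\psi$ is the differential of a form with coefficients in $R_f$, the series has the shape $\sum_kz_k\,\partial h_k/\partial z_k$, so $\Res_c\psi=0$.

Let $J$ be a basis of $V^*$. By \eqref{eqn: monomial}, the series of $e_J$ lies in $\CC[[z]]$. Its constant term is the determinant whose $(j,k)$ entry, for $j\in J$, is $1$ if $L_j\in W_k$ and $0$ otherwise. This determinant has two equal rows unless $J=\{j_1,\dots,j_n\}$ with $L_{j_k}\in W_k\setminus W_{k-1}$, and in that case $\Res_c(e_{j_1}\wedge\dots\wedge e_{j_n})=1$. Expanding $\omega_c=\bigwedge_k(\omega_{W_k}-\omega_{W_{k-1}})$ therefore gives
\begin{equation}\label{eqn: contravariant}
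\omega_c=\sum_Jw_J\Res_c(e_J)\,e_J,\qquad w_J=\prod_{j\in J}w_j,
\end{equation}
where $J$ runs over the bases of $V^*$.

\begin{lem}\label{lem: functional}
For every $\psi\in R_f\,\dd x$ there is a $\CC(s)$-linear functional $\ell$ on $\Omega\otimes\CC(s)$ such that $\ell(\omega_c)=\Res_c\psi$ for all flags $c$.
\end{lem}

\begin{proof}
We first reduce to $\psi\in\Omega$. Consider a fraction $q/\prod_jL_j^{k_j}$ with $q\in R$ and $k_j\ge0$. If the forms with $k_j>0$ are dependent, choose a relation $L_i=\sum_{j>i}\lambda_jL_j$ among them, and multiply the fraction by $1=\sum_{j>i}\lambda_jL_j/L_i$. This gives a sum of fractions with smaller $\sum_jjk_j$. After finitely many steps, the distinct forms in each denominator are independent. Complete them to a basis $J$ of $V^*$ and expand the numerator in that basis. Thus $\psi$ is a linear combination of forms $\prod_{j\in J}L_j^{m_j}\,\dd x$ with $J$ a basis and $m_j\in\ZZ$. Such a form lies in $\Omega$ if all $m_j=-1$. Otherwise it has a primitive with coefficients in $R_f$, and all its residues vanish. So we may assume that $\psi\in\Omega$.

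To any functional $\ell$ on $\Omega\otimes\CC(s)$ attach the form $\psi_\ell=\sum_Jw_J\,\ell(e_J)\,e_J$. Extending $\Res_c$ linearly over $\CC(s)$, we get $\Res_c\psi_\ell=\ell(\omega_c)$ from \eqref{eqn: contravariant}. The $\omega_c$ span $\Omega\otimes\CC(s)$ by Lemma \ref{lem: contraction}(2), so the linear map $\ell\mapsto\psi_\ell$ is injective. Its source and target have the same finite dimension. Hence $\psi=\psi_\ell$ for some $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Fix a tree and indices $t(j)$ as in Lemma \ref{lem: tree}. Let $\ell$ be the functional given by Lemma \ref{lem: functional} for
\[
\psi=g\,e_{[n]},\qquad g=\prod_{j=1}^r\frac{x_{t(j)}}{L_j}.
\]
Call $I\subset[n]$ \emph{closed} if $T_i\subset I$ for all $i\in I$.

We begin with the residues of $\psi$. Let $c$ be a flag with $W_k=X_I$. By \eqref{eqn: monomial}, $g$ is a unit of $\CC[[z]]$ times a Laurent monomial, in which $z_k$ has exponent
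\[
\#\{j\mid t(j)\in I\}-\#\{j\mid\supp L_j\subset I\}.
\]
The first set contains the second. By Lemma \ref{lem: tree}(1) they are equal if $I$ is closed, and by Lemma \ref{lem: tree}(2) they differ if it is not. Since the series of $e_{[n]}$ lies in $\CC[[z]]$, we conclude:
\begin{enumerate}
\item[(a)] If $c$ contains a flat $X_I$ with $I$ not closed, then $\Res_c\psi=0$.
\item[(b)] If every flat of $c$ is of the form $X_I$ with $I$ closed, then $g$ is a unit and $\Res_ce_{[n]}=\pm1$, so $\Res_c\psi\ne0$.
\end{enumerate}

Now we evaluate $\ell$ on a generator $e_I\wedge\alpha$ of $\Lambda$, where $\alpha=\omega_{W_{k+1}}\wedge\dots\wedge\omega_{W_n}$ as in \eqref{eqn: generators}. By Lemma \ref{lem: contraction}(2) applied to $X_I$, this generator is a $\CC(s)$-linear combination of forms $\omega_c$ with $c$ containing $X_I$. So (a) gives
\begin{equation}\label{eqn: not closed}
\ell(e_I\wedge\alpha)=0\qquad\text{if $I$ is not closed.}
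\end{equation}

For each vertex $i$ put $\tau_i=\sigma_{X_{T_i}}$. Suppose that $I$ is closed and nonempty, and choose $i\in I$ with no proper ancestor in $I$. Then $T_i$ and $I\setminus T_i$ are both closed. By Lemma \ref{lem: tree}(1), each $L_j\in X_I$ has its support in one of these two sets. Hence the vector field $\theta=\sum_{l\in T_i}x_l\partial_l$ satisfies $\iota_\theta\omega_{X_I}=\tau_i$. Contracting the identity $\omega_{X_I}\wedge e_I=0$ with $\theta$ gives
\[
\tau_i\,e_I=\sum_{l\in T_i}\pm\,e_{I\setminus l}\wedge\omega_{X_I}.
\]
The set $I\setminus i$ is closed. For $l\in T_i\setminus i$, the set $I\setminus l$ contains $i$ but not its descendant $l$, so it is not closed. By \eqref{eqn: not closed},
\[
\tau_i\,\ell(e_I\wedge\alpha)=\pm\,\ell(e_{I\setminus i}\wedge\omega_{X_I}\wedge\alpha).
\]
Repeating this until $I$ is exhausted, we obtain
\begin{equation}\label{eqn: closed}
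\Big(\prod_{i\in I}\tau_i\Big)\,\ell(e_I\wedge\alpha)=\pm\,\ell(\omega_c)=\pm\Res_c\psi\in\CC\qquad\text{if $I$ is closed.}
\end{equation}
Here $c$ is a flag whose members $W_0,\dots,W_k$ are of the form $X_{I'}$ with $I'$ closed. For $I=\emptyset$ the formula holds trivially.

Set $\ell'=\tau_1\cdots\tau_n\,\ell$. By \eqref{eqn: closed} and (b), $\ell'(e_{[n]})$ is a nonzero constant. If $\rho$ is the root of the tree, then $\tau_\rho=\sigma=ds+n$, and no closed set $I\ne[n]$ contains $\rho$. So \eqref{eqn: not closed} and \eqref{eqn: closed} show that $\ell'(K)\subset(ds+n)\CC[s]$. Proposition \ref{prop: criterion} now gives
\[
b_f(s)\,\ell'(e_{[n]})\in(ds+n)\CC[s].
\]
Therefore $ds+n$ divides $b_f(s)$.
\end{proof}

\begin{rmk}
The same proof shows that $b_f(-\frac kd)=0$ for all integers $k$ with $n\le k\le n+d-1$. For $k\le d$ this is \cite[Theorem 1.4]{Wu}; see also \cite[Theorem 1.4]{DY}. Choose a divisor $h=\prod_jL_j^{m_j}$ of $f$ of degree $k-n<d$, and replace $u$ by $hu$ and $w_j$ by $w_j+m_j$. The lemmas and their proofs are unchanged. In Proposition \ref{prop: criterion} we now have $e_{[n]}u=hf^s$, so $M$ contains every $x_ihf^s$. Since $f/h$ vanishes at the origin, $M$ contains $f^{s+1}$, and hence $b_f(s)hf^s$. Thus $b_f(s)e_{[n]}\in K$ as before, and $b_f(s)$ is divisible by $\sigma=ds+k$.
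\end{rmk}

\end{document}
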